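\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\eps}{\epsilon}
\newcommand{\pv}{\mathrm{p.v.}\tfrac1x}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Translation-Invariant Feynman Rules]{Translation-Invariant Feynman Rules for\\ Yang-Mills Theory on the Plane}
\author{Claude}
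\date{Autonomous unpublished manuscript}

\begin{abstract}
The axial-gauge Yang-Mills kinetic operator on $\R^2$ has an infinite-dimensional space of translation-invariant Green's functions. Nguyen proved that the Feynman rules for one of them reproduce the heat-kernel Wilson loop expectations. We determine all the real ones with this property, with no regularity assumption, and all the complex ones under a mild assumption. For a scale-invariant family joining partial axial-gauge to the Wu-Mandelstam-Leibbrandt prescription, we sum the Feynman series for every compact gauge group and for loops with arbitrary self-intersections: the Hilbert transform in the propagator can be replaced by the standard classical $r$-matrix. In this family, only the two known prescriptions obey the area law. We also show that the mass-regulated theory has the correct massless limit.
\end{abstract}

\maketitle
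\tableofcontents

\section{Introduction}

In the gauge $A_y=0$, the Yang-Mills action on $\R^2$ is quadratic, with kinetic operator $-\partial_y^2$. Each Green's function of this operator gives a set of Feynman rules, and so assigns to a product $W$ of Wilson loops a formal series in the coupling constant $\lambda$. There is also the exact expectation $\ip{W}$, defined by heat kernels on the gauge group, which Driver \cite{Dri} obtained from a Gaussian measure in complete axial-gauge. The main theorem of Nguyen \cite{N1} is that the partial axial-gauge propagator $-\frac12|y-y'|\delta(x-x')$ also yields $\ip{W}$, although it is not the covariance of any measure.

The choice of Green's function matters. The Wu-Mandelstam-Leibbrandt (WML) prescription gives a different answer at order $\lambda^2$ \cite{BDG}. Staudacher and Krauth \cite{SK} summed its Euclidean version, holomorphic gauge, for a circle, and gave evidence that the result depends only on area. Nguyen proved this area law, first to second order \cite{N3} and then to all orders \cite{N2}. Thus two inequivalent prescriptions are known to be consistent. In this paper we study the whole space of translation-invariant Green's functions. We ask which of them give the exact theory, and what the others compute.

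To state the results, fix a compact connected Lie group $G$ with Lie algebra $\g$. The symmetric translation-invariant solutions of $-\partial_y^2P=\delta(x-x')\delta(y-y')$ are
\begin{equation}\label{eq:Pab}
 P_{a,b}=-\tfrac12|y-y'|\,\delta(x-x')+a(x-x')+(y-y')\,b(x-x'),
\end{equation}
where $a$ is an even and $b$ an odd distribution on $\R$. Partial axial-gauge is $a=b=0$. The WML propagators are $a=0$, $b=\pm\frac{i}{2\pi}\pv$. We call $b$ \emph{tame} if
\[
 b=\kappa\,\pv+b_0,\qquad \kappa\in\C,\quad b_0\in L^{p_0}_{loc}(\R;\C)\ \text{ for some }p_0>1 .
\]
Our observables $W$ are finite products of characters of holonomies around closed curves. The curves are admissible in the sense of \cite{N1}: they are finite concatenations of vertical segments and piecewise $C^1$ graphs, and may intersect in any way. We write $\ip{W}_P$ for the Feynman series of $W$ with propagator $P$, see Definition \ref{def:rules}. We call $P$ \emph{exact} if, for every $W$, this series exists, is entire, and sums to $\ip{W}$ for $\lambda>0$.

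\begin{Theorem}\label{thm:1}
Let $a$ be any even distribution.
\begin{enumerate}
\item[(i)] $P_{a,0}$ is exact. It remains exact after adding $(q(y)+q(y'))\delta(x-x')$ for any continuous function $q$.
\item[(ii)] Let $\g$ be nonabelian, and let $b$ be either an arbitrary real odd distribution or a tame one. If $P_{a,b}$ is exact, then $b=0$.
\end{enumerate}
\end{Theorem}

The equivalence proved in \cite{N1} is the case $a=0$ of (i), with $q=0$ and $q=|y|/2$. Part (ii) shows that (i) contains every exact real translation-invariant propagator.

Next we solve the scale-invariant propagators
\[
 P_\kappa=-\tfrac12|y-y'|\,\delta(x-x')+\kappa\,\mathrm{p.v.}\frac{y-y'}{x-x'},\qquad\kappa\in\C .
\]
Any $W$ can be written as a matrix element $\ip{v',U(L)v}$ of parallel transport along finitely many strands $y=y_k(x)$, $0\le x\le L$. Here $v,v'$ are invariant tensors for the representations carried by the strands (Lemma \ref{lem:strands}). Let $\Omega\in\g\otimes\g$ be the identity tensor, and let
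\[
 r=i\sum_{\beta>0}\big(E_\beta\otimes E_{-\beta}-E_{-\beta}\otimes E_\beta\big),\qquad \ip{E_\beta,E_{-\beta}}=1,
\]
be the standard $r$-matrix, the sum being over positive roots. The subscript $kl$ means that a tensor acts on strands $k$ and $l$.

\begin{Theorem}\label{thm:2}
For all $\kappa\in\C$ and all $W$, the series $\ip{W}_{P_\kappa}$ exists and is entire in $(\lambda,\kappa)$. It equals $\ip{v',w(L)}$, where $w(0)=v$ and
\begin{equation}\label{eq:main}
 \frac{dw}{dx}=\lambda\sum_{k<l}\Big(-\tfrac12|y_k-y_l|\,\Omega_{kl}+\pi\kappa\,(y_k-y_l)\,r_{kl}\Big)w .
\end{equation}
\end{Theorem}

In other words, the nonlocal kernel $\mathrm{p.v.}\frac{1}{\pi(x-x')}\,\Omega$ may be replaced by the local kernel $\delta(x-x')\,r$.

We say that $P$ \emph{obeys the area law} if $\ip{W}_P$ exists for polygonal curves, and agrees for any two systems of such curves related by an orientation- and area-preserving homeomorphism of $\R^2$. The exact expectation has this invariance, since it depends only on the embedded graph and the areas of its faces \cite{Dri,Levy}.

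\begin{Theorem}\label{thm:3}
Let $\g$ be nonabelian and $b$ tame. Then $P_{0,b}$ obeys the area law if and only if $b=0$ or $b=\pm\frac{i}{2\pi}\pv$. For any other tame $b$, no choice of $a$ makes $P_{a,b}$ obey the area law.
\end{Theorem}

\noindent\textbf{Example.} Let $G=U(N)$ with $\ip{X,Y}=-\tr XY$. Let $W$ be the trace of the holonomy around the region between two disjoint graphs, of area $\sigma$. There are two strands, and $w$ stays in the space of diagonal matrices in $\C^N\otimes(\C^N)^*$. On this space $\Omega+2\pi\kappa r$ has matrix $C_{mn}=1+2\pi i\kappa\operatorname{sgn}(n-m)$. Hence
\[
 \ip{W}_{P_\kappa}=\sum_{m,n=1}^N\big(e^{-\lambda\sigma C/2}\big)_{mn}.
\]
For $\kappa=0$ the matrix $C$ has rank one, and we get the exact value $Ne^{-N\lambda\sigma/2}$. For $\kappa=\pm i/2\pi$ it is triangular, and we get $e^{-\lambda\sigma/2}L^1_{N-1}(\lambda\sigma)$, the Laguerre polynomial formula of \cite{SK}.

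\medskip
\noindent\textit{Outline and related work.} Section \ref{sec:setup} reduces all expectations to the correlation functions of a field $\psi$ on the line. Section \ref{sec:calc} analyzes these functions. Its main step expresses their generating function as a determinant, which for $b=\kappa\,\pv$ is triangular on polynomials and can be evaluated. Section \ref{sec:proofs} proves the theorems. It also establishes the massless limit left open in \cite{N1}, see Corollary \ref{cor:mass}.

Several ingredients come from elsewhere. Treating $x$ as time, and using color neutrality to cancel an infrared cutoff, is familiar in physics; see \cite{tH} and the loop computations \cite{Bra,KK}. Theorem \ref{thm:1}(i) is a short rigorous form of that idea, and most of our work concerns $b\neq0$. The expansion in trees and wheels is the combinatorial form of Lagrange--Good inversion \cite{Ges}, and it also occurs in two-dimensional BF theory \cite{AI}. The link between wheels and the Duflo function is known from \cite{Kon}. The link between $r$-matrices and Riemann--Hilbert factorization is due to Semenov-Tian-Shansky \cite{STS}. The area law for WML is the counterpart of the holomorphic gauge result in \cite{N2}, so the new content of Theorem \ref{thm:3} is that there is no third prescription.

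\section{The Setup}\label{sec:setup}

Fix an invariant inner product on $\g$, extended bilinearly to $\g_\C$, and an orthonormal basis $e_\mu$. Repeated Greek indices are summed, so that $\Omega=e_\mu\otimes e_\mu$. The operator $\Gamma=-\ad e_\mu\ad e_\mu$ vanishes on the center, is a positive scalar on each simple ideal, and satisfies $\tr(\ad X\ad X')=-\ip{\Gamma X,X'}$.

Fix a maximal torus with Lie algebra $\tf$, and a set of positive roots. Let $R$ be the skew operator on $\g$ with $R|_\tf=0$ and $RE_{\pm\beta}=\mp iE_{\pm\beta}$ for $\beta>0$. Then $r=e_\mu\otimes Re_\mu$. Define $\varrho\in\tf$ by $2\ip{\varrho,X}=\sum_{\beta>0}\beta(iX)$. Since $[e_\mu,Re_\mu]=2i\sum_{\beta>0}[E_\beta,E_{-\beta}]=4\varrho$, every representation $T$ satisfies
\begin{equation}\label{eq:rho}
 T(e_\mu)T(Re_\mu)=-T(Re_\mu)T(e_\mu)=2T(\varrho).
\end{equation}

Connections have the form $A(x,y)\,dx$, and parallel transport solves $dg=-Ag\,dx$. Thus $W$ is a power series in $A$. We consider propagators
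\[
 P=\bar P(y,y')\,\delta(x-x')+a(x-x')+(y-y')\,b(x-x')
\]
with $\bar P$ continuous and symmetric.

\begin{Definition}\label{def:rules}
Fix an even $\eta\in C_c^\infty(\R)$ with $\eta\ge0$ and $\int\eta=1$, and put $\eta_\eps(x)=\eps^{-1}\eta(x/\eps)$. In $P$, replace $\delta$ by $\eta_{\eps'}$, and replace $a,b$ by $a_\eps=a*\eta_\eps$, $b_\eps=b*\eta_\eps$. Apply the Wick rule to $W$, the two-point function being $\lambda\Omega$ times this kernel. Then $\ip{W}_P$ is the limit of the result, coefficient by coefficient in $\lambda$, as first $\eps'\to0$ and then $\eps\to0$, provided that it exists.
\end{Definition}

The first limit evaluates the $\delta$-function by the midpoint rule, as in \cite{N1}. The second gives a meaning to the additional terms.

\begin{Lemma}\label{lem:strands}
Suppose the curves of $W$ lie in $[0,L]\times\R$. There are representations $(V_k,T_k)$, piecewise continuous functions $y_k$ on $[0,L]$, and $G$-invariant elements $v\in E=\bigotimes_kV_k$ and $v'\in E^*$, such that
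\begin{equation}\label{eq:strands}
 W(A)=\ip{v',U(L)v},\qquad U'=-\sum_kT_k\big(A(x,y_k(x))\big)\,U,\quad U(0)=1.
\end{equation}
\end{Lemma}

\begin{proof}
It suffices to treat one loop in one representation $V$. Vertical segments have trivial transport. Let the $k$th graph in the loop run from $x=s_{k-1}$ to $x=s_k$. Extend it to $[0,L]$ by constants, and let $g_k(x)$ be transport along the extension from $0$ to $x$. Transport along the original graph is $g_k(s_k)g_k(s_{k-1})^{-1}$. So $W$ is the trace of the cyclic product of the elements
\[
 g_{k+1}(s_k)^{-1}g_k(s_k)=\big(z_kg_{k+1}(s_k)\big)^{-1}\big(z_kg_k(s_k)\big),
\]
where $z_k$ is transport along the $x$-axis from $s_k$ to $L$. Each bracket is transport along a piecewise continuous graph over $[0,L]$. The inverse of transport in $V$ is the transpose of transport in $V^*$. Hence the trace has the form \eqref{eq:strands}, with $v$ and $v'$ products of canonical pairings.
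\end{proof}

Everything below applies to any presentation \eqref{eq:strands}. Put
\[
 Q=\sum_kT_k,\qquad D_x=\sum_ky_k(x)T_k,\qquad H(x)=\frac12\sum_{k,l}\bar P\big(y_k(x),y_l(x)\big)\,\Omega_{kl},
\]
where $\Omega_{kl}=T_k(e_\mu)T_l(e_\mu)$. The operator $H$ commutes with the action of $G$ on $E$. Let $U_0(x,x')$ be the evolution operator generated by $\lambda H$.

\subsection{The Residual Field}

Suppose $a$ and $b$ are smooth. The last two terms of $P$ are the two-point function of $\alpha(x)+y\phi(x)$, where $\alpha,\phi$ are $\g$-valued and
\[
 \E\,\alpha(x)\otimes\alpha(x')=\lambda a(x-x')\Omega,\quad
 \E\,\phi(x)\otimes\alpha(x')=\lambda b(x-x')\Omega,\quad
 \E\,\phi\otimes\phi=0.
\]
Here $\E$ denotes the Wick rule, and no measure is involved. We remove $\alpha$ by a gauge transformation. Let $h'=-\alpha h$ with $h(0)=1$, and define the \emph{residual field}
\begin{equation}\label{eq:psi}
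 \psi(x)=\Ad_{h(x)}^{-1}\phi(x)=\sum_{m\ge0}\int_{0<u_1<\dots<u_m<x}\ad\alpha(u_1)\cdots\ad\alpha(u_m)\,\phi(x)\,du .
\end{equation}

\begin{Lemma}[Reduction]\label{lem:red}
For smooth $a$ and $b$,
\[
 \ip{W}_P=\E\ip{v',\tilde U(L)v},\qquad \tilde U'=\big(\lambda H-D_x(\psi(x))\big)\tilde U,\quad \tilde U(0)=1 .
\]
\end{Lemma}

\begin{proof}
Expand \eqref{eq:strands} in integrals over $x_1<\dots<x_n$, and split each contraction into its $\eta_{\eps'}$ part and its smooth part. Suppose an $\eta_{\eps'}$ joins two nonconsecutive points. Then a point between them is confined to an interval of length $O(\eps')$. Each $\eta_{\eps'}$ has mass one and the other factors are bounded, so such a term is $O(\eps')$. An $\eta_{\eps'}$ joining consecutive points has mass $\frac12$ on the ordered region, and in the limit it inserts $\lambda H$. Therefore $\ip{W}_P=\E\ip{v',\hat U(L)v}$, where
\[
 \hat U'=\big(\lambda H-Q(\alpha)-D_x(\phi)\big)\hat U,\qquad \hat U(0)=1.
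\]
Since $H$ commutes with $G$, we have $\hat U=h\tilde U$. Finally, $v'$ is invariant under $h(L)$.
\end{proof}

When $a=0$, every contraction pairs a $\phi$ with an $\alpha$, so that
\[
 \E\,\psi(x_1)\otimes\dots\otimes\psi(x_n)=\lambda^nF_n(x_1,\dots,x_n)
\]
with $F_n$ a $G$-invariant tensor independent of $\lambda$. Lemma \ref{lem:red} then reads
\begin{multline}\label{eq:dyson}
 \ip{W}_P=\sum_{n\ge0}(-\lambda)^n\int_{0<x_1<\dots<x_n<L}F_n^{\mu_1\dots\mu_n}(x_1,\dots,x_n)\\
 \times\ip{v',U_0(L,x_n)D_{x_n}(e_{\mu_n})U_0(x_n,x_{n-1})\cdots D_{x_1}(e_{\mu_1})U_0(x_1,0)v}\,dx .
\end{multline}

\section{Calculus of the Residual Field}\label{sec:calc}

In this section $a=0$. We first extend $F_n$ from smooth to tame $b$.

\begin{Lemma}[Convergence]\label{lem:conv}
Let $b$ be tame. As $\eps\to0$, the functions $F_n$ formed from $b_\eps$ converge in $L^p([0,L]^n)$ for all $1<p<\infty$. The limit is independent of $\eta$, and is continuous in $(\kappa,b_0)\in\C\times L^1_{loc}$. If $\kappa=0$, the convergence is uniform and the limit is a continuous function. In particular, $\ip{W}_{P_{0,b}}$ exists and is given by \eqref{eq:dyson}.
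\end{Lemma}

\begin{proof}
By \eqref{eq:psi}, $F_n$ is a finite sum of terms, each a constant tensor times a product over $k=1,\dots,n$ of integrals
\[
 I_k=\int_{0<u_1<\dots<u_m<x_k}b_\eps(x_{l_1}-u_1)\cdots b_\eps(x_{l_m}-u_m)\,du ,
\]
with $l_1,\dots,l_m$ distinct. By H\"older's inequality, it suffices to show that each $I_k$ converges in every $L^p$.

By the M.~Riesz theorem and Young's inequality, the convolution operators $b_\eps*$ are uniformly bounded on $L^p[0,L]$ and converge strongly to $b\,*$. If no $l_s$ equals $k$, then $I_k$ is obtained by applying these operators in the variables $u_1,\dots,u_m$ to the indicator function of $\{u_1<\dots<u_m<x_k\}$. So it converges.

If $l_m=k$, the constant tensor contains $[e_\mu,e_\mu]$ and vanishes. If $l_s=k$ with $s<m$, integrate over $u_s$ first. Since $|(\pv)*\eta_\eps|\le C/|x|$, the result is bounded by $C(1+|\log(x_k-u_{s+1})|)$. It converges pointwise, hence in every $L^p$. Now apply the convolution operators in the remaining variables.

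The limit is given by the same operations with $b$ in place of $b_\eps$, and the same estimates bound it multilinearly in $(\kappa,b_0)$. If $\kappa=0$, the last assertion about $F_n$ follows from $b_\eps\to b$ in $L^1_{loc}$.
\end{proof}

\begin{Lemma}[Two-point function]\label{lem:two}
Let $b$ be smooth or tame. For $x_1<x_2$,
\[
 F_2^{\mu\nu}(x_1,x_2)=-S_b(x_2-x_1)\ip{\Gamma e_\mu,e_\nu},\qquad
 S_b(\ell)=\iint_{u,u'<\ell<u+u'}b(u)b(u')\,du\,du',
\]
and $S_b$ is continuous on $(0,\infty)$. If $b$ is smooth with primitive $B$, then
\begin{equation}\label{eq:square}
 \int_0^L(L-\ell)S_b(\ell)\,d\ell=\frac12\iint_{u,u'>0,\ u+u'<L}\big(B(u)-B(u')\big)^2du\,du' .
\end{equation}
\end{Lemma}

\begin{proof}
Let $b$ be smooth. The invariant tensor $F_2$ is determined by its pairings with invariant bilinear forms. So we may apply $\Ad_{h(x_1)}$ to both fields, which moves the base point of $h$ to $x_1$. Then $\psi(x_1)=\phi(x_1)$, and only the term $m=2$ of \eqref{eq:psi} contributes to $\psi(x_2)$. Pairing $\phi(x_2)$ with $\alpha(u_2)$ gives zero. The other pairing gives
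\[
 \ip{[e_\omega,[e_\mu,e_\omega]],e_\nu}\int_{x_1<u_1<u_2<x_2}b(x_2-u_1)\,b(x_1-u_2)\,du ,
\]
which is the stated formula because $b$ is odd.

For tame $b$, expand $S_b$ bilinearly. The $\kappa^2$ term is $\kappa^2\zeta(2)$, the cross term is $2\kappa\int_0^\ell b_0(u)\log\frac{\ell}{\ell-u}\,du$, and the last term is $S_{b_0}$. All three converge absolutely and are continuous in $\ell$. Also $S_{b_\eps}(\ell)\to S_b(\ell)$, by the bound $C/|x|$ above and the convergence $b_0*\eta_\eps\to b_0$ in $L^{p_0}_{loc}$.

For \eqref{eq:square}, take $B(0)=0$. Then $S_b(\ell)=B(\ell)^2-\frac{d}{d\ell}\int_0^\ell B(u)B(\ell-u)\,du$. Hence $\int_0^tS_b=\frac12\int_0^t(B(u)-B(t-u))^2du$. Integrate this over $0<t<L$.
\end{proof}

For a finite $\g$-valued measure $Y$ on $[0,L]$, define the formal series
\[
 Z(Y)=\sum_{n\ge0}\frac1{n!}\int\ip{F_n,Y^{\otimes n}} .
\]
Let $h$ and $j$ now denote the unique formal series in $Y$ that solve
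\begin{equation}\label{eq:tree}
 j=\Ad_hY,\qquad h'=(b*j)\,h,\qquad h(0)=1 .
\end{equation}
They are found by induction on the degree. Define operators on $\g_\C$-valued functions on $[0,L]$ by
\begin{align*}
 K\xi(x)&=-\int_0^x\Ad_{h(x)h(u)^{-1}}\big(b*[j,\xi]\big)(u)\,du,\\
 M\xi(x)&=\int_0^x\big([b*j,\xi]-b*[j,\xi]\big)(u)\,du .
\end{align*}

\begin{Lemma}[Trees and wheels]\label{lem:wheels}
For smooth $b$ we have $\log Z(Y)=\sum_{m\ge1}\frac1m\Tr K^m$. If $Y$ is a smooth function, then also
\begin{equation}\label{eq:M}
 \log Z(Y)=\sum_{m\ge2}\frac1m\Tr M^m .
\end{equation}
\end{Lemma}

\begin{proof}
Setting $\lambda=1$, we have $Z(Y)=\E\exp\int\ip{j[\alpha],\phi}$, where $j[\alpha]=\Ad_hY$ and $h'=-\alpha h$. Each vertex of a diagram carries one $\phi$, which must be contracted with an $\alpha$ at some vertex. A diagram is therefore the graph of a map from its vertex set to itself. Its connected components are oriented cycles with trees attached, and $\log Z$ is the sum of the connected diagrams.

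Contracting the $\phi$ of a vertex with $\alpha(u)$ replaces $\alpha(u)$ by $-(b*j[\alpha])(u)$. So the sum of all trees solves $\alpha=-b*j[\alpha]$, which is \eqref{eq:tree}. The cycles of length $m$, with all their trees, contribute $\frac1m$ times the trace of the $m$th power of the derivative of $\alpha\mapsto-b*j[\alpha]$ at this solution. A variation $\delta\alpha$ gives $\delta j=[\xi,j]$, where
\[
 \xi(x)=\delta h\,h^{-1}(x)=-\int_0^x\Ad_{h(x)h(u)^{-1}}\delta\alpha(u)\,du .
\]
The derivative is thus the composite $\delta\alpha\mapsto\xi\mapsto b*[j,\xi]$. Composing in the other order gives $K$, which proves the first formula.

Write $M=M_1+M_2$ according to its two terms. Then $K=(1-M_1)^{-1}M_2$. Replace $M_2$ by $zM_2$. The derivative in $z$ of $\sum_{m\geq1}\frac1m\Tr K^m$ is then $\Tr\big((1-M_1-zM_2)^{-1}M_2\big)$. The right side of \eqref{eq:M} has the same derivative, since $\tr\ad X=0$ gives $\Tr M_2=0$. Both expressions vanish at $z=0$, since $M_1$ is a Volterra operator. So they agree at $z=1$.
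\end{proof}

We can now evaluate $Z$ for the Hilbert kernel. Let
\[
 \Xi(X)={\det}^{1/2}\frac{\ad X/2}{\sinh(\ad X/2)}=\prod_{\beta>0}\frac{\beta(X)/2}{\sinh(\beta(X)/2)},
\]
where the second expression applies to $X\in\tf_\C$.

\begin{Proposition}\label{prop:Z}
Let $b=\kappa\,\pv$ and $Y\in C_c^\infty((0,L);\g)$. Define $g_\pm$ by $g_\pm'=\mp i\pi\kappa\,Yg_\pm$ and $g_\pm(0)=1$. Then, as formal series in $Y$,
\[
 Z(Y)=\Xi\big(\log(g_+(L)^{-1}g_-(L))\big).
\]
\end{Proposition}

\begin{proof}
We first pass to the limit in \eqref{eq:M}. By induction on the degree, the homogeneous components of $j$ formed from $b_\eps$ are supported in $\operatorname{supp}Y$ and converge in $C^\infty$ to those formed from $b$. Each component of $M$ is the Hilbert--Schmidt operator $\int_0^x$ composed with an operator on $L^2[0,L]$ that is uniformly bounded and converges strongly, together with its adjoint. So the components of $M$ converge in Hilbert--Schmidt norm. By Lemma \ref{lem:conv}, \eqref{eq:M} therefore holds with
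\[
 M\xi(x)=\kappa\int_0^x\!\!\int\Big[j(x'),\frac{\xi(u)-\xi(x')}{u-x'}\Big]dx'\,du .
\]

Put $J=\int j$. The operator $M$ kills constants, and for $n\ge1$ and $X\in\g$,
\[
 M(x^nX)=\frac\kappa n\,x^n[J,X]+\text{a polynomial of degree less than }n .
\]
Hence $M$ is block triangular in the orthonormal basis of Legendre polynomials, and $\Tr M^m=\zeta(m)\kappa^m\tr(\ad J)^m$ for $m\ge2$. The odd traces vanish because $\ad J$ is skew. Using $\sum_{m\ge1}\zeta(2m)z^{2m}/m=\log(\pi z/\sin\pi z)$, we obtain
\[
 Z(Y)=\Xi(2\pi i\kappa J).
\]

It remains to express this in terms of $Y$. The function $\mathcal A(z)=\kappa\int\frac{j(x)}{z-x}dx$ is holomorphic off $\operatorname{supp}Y$, with boundary values $\mathcal A(x\pm i0)=b*j\mp i\pi\kappa j$. By \eqref{eq:tree}, the functions $hg_\pm$ solve $dg=\mathcal Ag\,dz$ along the upper and lower sides of $[0,L]$. So the counterclockwise monodromy of this equation around $\operatorname{supp}Y$, based at $0$, is $g_+(L)^{-1}g_-(L)$. It is conjugate to the monodromy around any large circle, and $\Xi$ is conjugation invariant. As the radius tends to infinity, $\mathcal A\,dz\to i\kappa J\,d\theta$ in each degree, so the monodromy around the circle tends to $e^{2\pi i\kappa J}$. The proposition follows.
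\end{proof}

The last two lemmas show that the correlation functions detect $b_0$.

\begin{Lemma}[Rigidity with a pole]\label{lem:pole}
Let $b$ be tame with $\kappa\ne0$. If $S_b\equiv\kappa^2\zeta(2)$, then $b_0=0$.
\end{Lemma}

\begin{proof}
Put $B_0(u)=\int_0^ub_0$. The hypothesis says that for all $\ell>0$,
\[
 \int_0^\ell\Big(\frac{2\kappa}{\ell-u}+b_0(\ell-u)\Big)\big(B_0(\ell)-B_0(u)\big)du=0 .
\]
Suppose that $B_0(\ell)\ne0$ and $|B_0(u)|\le w(u)|B_0(\ell)|$ on $[0,\ell]$, where $w\le1$. Dividing by $2\kappa B_0(\ell)$ and taking real parts gives
\begin{equation}\label{eq:max}
 |\kappa|\int_0^\ell\frac{1-w(u)}{\ell-u}\,du\le\int_0^\ell|b_0| .
\end{equation}

Fix $0<\theta<1-1/p_0$, so that $u^{-\theta}B_0(u)\to0$ as $u\to0$. If $B_0\not\equiv0$ on $[0,\ell_0]$, let $\ell$ maximize $u^{-\theta}|B_0(u)|$ there, and take $w=(u/\ell)^\theta$. The left side of \eqref{eq:max} is then a positive constant independent of $\ell$, which is impossible for small $\ell_0$. So $B_0$ vanishes near $0$.

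Suppose that the largest interval $[0,\ell_1]$ on which $B_0$ vanishes is finite. Let $\ell$ maximize $|B_0|$ on $[0,\ell_1+\delta]$, and let $w$ be the indicator function of $u>\ell_1$. The left side of \eqref{eq:max} is at least $|\kappa|\log(\ell_1/\delta)$, which is impossible for small $\delta$.
\end{proof}

\begin{Lemma}[Rigidity without a pole]\label{lem:nopole}
Let $\g$ be nonabelian and let $b$ be tame with $\kappa=0$. If $F_n\equiv0$ on $[0,\infty)^n$ for all $n\ge1$, then $b=0$.
\end{Lemma}

\begin{proof}
Put $B(u)=\int_0^ub$. Take $Y=(s\delta_0+t\delta_\ell)X$ with $\ad X\ne0$, and first let $b$ be smooth. Then $j=Y$, and
\[
 h(\ell)h(u)^{-1}=\exp\big(\big(s(B(\ell)-B(u))-tB(\ell-u)\big)X\big).
\]
The function $K\xi$ depends only on $\xi(0)$ and $\xi(\ell)$, and it vanishes at $0$. So Lemma \ref{lem:wheels} gives $Z(Y)^{-1}=\det\varphi(s\ad X,t\ad X)$, where
\[
 \varphi(s,t)=1-t\int_0^\ell b(\ell-u)\,e^{s(B(\ell)-B(u))-tB(\ell-u)}\,du .
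\]
By the uniform convergence in Lemma \ref{lem:conv}, this identity holds for our $b$ as well.

By hypothesis $Z=1$. Thus $\prod_z\varphi(zs,zt)=1$, where $z$ runs over the eigenvalues of $\ad X$. So $\varphi$ is an entire function of exponential type without zeros, and hence is the exponential of an affine function. Since $\varphi(s,0)=1$ and $\varphi(0,t)=e^{-tB(\ell)}$, we get $\varphi(s,t)=e^{-tB(\ell)}$. Differentiate at $t=0$, multiply by $e^{-sB(\ell)}$, and expand in $s$. This gives
\[
 \int_0^\ell b(\ell-u)B(u)^n\,du=B(\ell)^{n+1}\qquad(n\ge0,\ \ell>0).
\]
By iteration, $B(\ell)^n$ is the integral of $b(u_1)\cdots b(u_n)$ over $\{u_k>0,\ \sum u_k<\ell\}$. For every $c>0$ it follows that
\[
 |B(\ell)|^n\le e^{c\ell}\Big(\int_0^\ell|b(u)|e^{-cu}du\Big)^n .
\]
Take $n$th roots, and let $n\to\infty$ and then $c\to\infty$. We find $B(\ell)=0$.
\end{proof}

\section{Proofs of Main Theorems}\label{sec:proofs}

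\begin{proof}[Proof of Theorem \ref{thm:1}(i)]
If $b=0$, then $\phi$ contracts with nothing. Lemma \ref{lem:red} gives
\begin{equation}\label{eq:local}
 \ip{W}_P=\ip{v',U_0(L,0)v},
\end{equation}
independently of $a$ and $\eps$. This is entire in $\lambda$, and it involves only the restriction of $H$ to the invariant subspace $E^G$. Adding $q(y)+q(y')$ to $\bar P$ adds $\sum_kq(y_k)T_k(e_\mu)Q(e_\mu)$ to $H$, and this operator vanishes on $E^G$. So \eqref{eq:local} does not depend on $q$.

Suppose that $\bar P$ is a positive semidefinite kernel. Then \eqref{eq:strands} makes sense as a Stratonovich equation driven by the Gaussian field with covariance $\lambda\bar P\,\delta(x-x')\Omega$. Its It\^o form has drift $\lambda HU$, so \eqref{eq:local} is the probabilistic expectation of $W$. The kernel $\frac12(|y|+|y'|-|y-y'|)$ is that of complete axial-gauge, and for it this expectation equals $\ip{W}$ by Driver's theorem (\cite{Dri}; see also \cite[Theorem 1]{N1}).
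\end{proof}

\begin{Corollary}\label{cor:mass}
Let $\ip{W}_m$ be the expectation of $W$, defined by Stratonovich holonomy, for the Gaussian measure with covariance $\frac{\lambda}{2m}e^{-m|y-y'|}\delta(x-x')\Omega$. Then $\ip{W}_m$ extends to an entire function of $(m,\lambda)$, and $\ip{W}_m=\ip{W}+O(m)$ as $m\to0$.
\end{Corollary}

\begin{proof}
By the preceding proof, $\ip{W}_m$ is given by \eqref{eq:local} with $\bar P=(e^{-m|y-y'|}-1)/2m$. This kernel is entire in $m$ and equals $-\frac12|y-y'|$ at $m=0$.
\end{proof}

From now on $\bar P=-\frac12|y-y'|$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
The series exists by Lemma \ref{lem:conv}. Let $G_\C=G\exp(i\tf)N_+$ be the Iwasawa decomposition. Let $\mathcal I$ be the space of smooth functions on $G_\C$ satisfying
\[
 f(ge^{iX}n)=e^{-2\ip{\varrho,X}}f(g)\qquad(X\in\tf,\ n\in N_+),
\]
and let $f_0\in\mathcal I$ be the function equal to $1$ on $G$. The group $G_\C$ acts on $\mathcal I$ by $f\mapsto f(g^{-1}\,\cdot)$. For $X\in\g$, let $\Theta(X)$ be the infinitesimal action of $iX$. Harish-Chandra's formulas for the spherical function of a complex group \cite[Ch.~IV, Theorems 4.3 and 5.7]{Hel}, at spectral parameter zero, state that
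\[
 \int_Gf_0(g^{-1}g_0)\,dg_0=\Xi(\log g^*g),\qquad g\in G_\C .
\]

For real $\kappa$ we have $g_+(L)^{-1}=g_-(L)^*$. So Proposition \ref{prop:Z} says that $Z(Y)$ is the Taylor series in $Y$ of the integral above, with $g=g_-(L)$. Expand the action of $g_-(L)$ as an ordered exponential. A symmetric kernel is determined by its pairings with the tensors $Y^{\otimes n}$, so
\begin{equation}\label{eq:Fn}
 F_n^{\mu_1\dots\mu_n}(x_1,\dots,x_n)=(\pi\kappa)^n\int_G\Theta(e_{\mu_n})\cdots\Theta(e_{\mu_1})f_0\,dg_0
\end{equation}
for almost all $x_1<\dots<x_n$. Both sides are homogeneous of degree $n$ in $\kappa$, so \eqref{eq:Fn} holds for complex $\kappa$ too.

Substituting into \eqref{eq:dyson} gives $\ip{W}_{P_\kappa}=\int_G\ip{v',\mathbf f_L(g_0)}\,dg_0$, where $\mathbf f_x\in(E\otimes\mathcal I)[[\lambda]]$ solves
\[
 \partial_x\mathbf f_x=\lambda\big(H-\pi\kappa\,D_x(e_\mu)\Theta(e_\mu)\big)\mathbf f_x,\qquad \mathbf f_0=v\otimes f_0 .
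\]
The generator commutes with the diagonal action of $G$, and $\mathbf f_0$ is invariant. Hence $\mathbf f_x(g_0)=g_0w(x)$ for $g_0\in G$, where $w(x)=\mathbf f_x(1)$. It follows that $\ip{W}_{P_\kappa}=\ip{v',w(L)}$.

Decompose $X\in\g$ as $X_0+X_++X_-$ according to $\tf$ and the positive and negative root spaces. The Iwasawa decomposition of $iX$ is $RX+iX_0+2iX_+$. Therefore
\[
 (\Theta(X)\mathbf f_x)(1)=-Q(RX)w+2\ip{\varrho,X}w .
\]
By \eqref{eq:rho}, the terms of $D_x(e_\mu)Q(Re_\mu)$ that act twice on one strand add up to $2D_x(\varrho)$. So
\[
 \big(D_x(e_\mu)\Theta(e_\mu)\mathbf f_x\big)(1)=-\sum_{k\ne l}y_k\,r_{kl}\,w=-\sum_{k<l}(y_k-y_l)\,r_{kl}\,w .
\]
This is \eqref{eq:main}. It is a linear equation on a finite-dimensional space with bounded coefficients, so its solution is entire in $(\lambda,\kappa)$.
\end{proof}

For the remaining proofs we need one coefficient. Let $W$ be the adjoint Wilson loop around $[0,L]\times[0,1]$, and let $a,b$ be smooth. In Lemma \ref{lem:red}, the term without $\psi$ is $\ip{W}$. The term with one $\psi$ vanishes, because $\E\psi$ is invariant and hence central. The terms with at least two $\psi$'s involve $a$ only from order $\lambda^3$ on. By Lemma \ref{lem:two},
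\begin{equation}\label{eq:rect}
 \ip{W}_{P_{a,b}}-\ip{W}=\lambda^2\,\tr(\Gamma^2)\int_0^L(L-\ell)S_b(\ell)\,d\ell+O(\lambda^3).
\end{equation}
By Lemma \ref{lem:conv}, this also holds for $a=0$ and tame $b$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
In Steps 1--3 we assume that $P_{a,b}$ obeys the area law, and we determine $b$. Step 4 proves the converse.

\emph{Step 1: scaling.} Stretch the curves by $(x,y)\mapsto(x,sy)$, $s>0$. For fixed $\eps$, the coefficient of $\lambda^n$ becomes a polynomial in $s$ of degree at most $n$, and its $s^n$ term is obtained by setting $a=0$. Stretching preserves the relation between systems of curves that appears in the area law. So $P_{0,b}$ obeys the area law.

Applying the area-preserving map $(x,y)\mapsto(sx,y/s)$ to the curves has the same effect as replacing $b(x)$ by $sb(sx)$. This leaves $\kappa$ fixed, while $sb_0(sx)\to0$ in $L^1_{loc}$ as $s\to0$. By Lemma \ref{lem:conv},
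\begin{equation}\label{eq:same}
 \ip{W}_{P_{0,b}}=\ip{W}_{P_\kappa}\quad\text{for all polygonal }W.
\end{equation}

\emph{Step 2: $b_0=0$.} If $\kappa\ne0$, then \eqref{eq:rect} and \eqref{eq:same} give $S_b\equiv\kappa^2\zeta(2)$, and Lemma \ref{lem:pole} applies.

Let $\kappa=0$. By Lemma \ref{lem:nopole}, it suffices to prove by induction that $F_n\equiv0$ for all $n\ge1$. For a permutation $\sigma$ of $\{1,\dots,n\}$, let $\tau_\sigma(X_1,\dots,X_n)$ be the product of $\tr(\ad X_{k_1}\cdots\ad X_{k_m})$ over the cycles $(k_1\dots k_m)$ of $\sigma$. The values of $F_n$ lie in the complex span of the real tensors $\tau_\sigma$. To see this, take $Y=\sum X_k\delta_{x_k}$ in Lemma \ref{lem:wheels}, note that $\Ad_h$ and $\ad j$ are series in products of the $\ad X_k$, and let $\eps\to0$.

Suppose $F_1,\dots,F_{n-1}$ vanish. By \eqref{eq:dyson} and \eqref{eq:same}, the part of $W(y\psi(x)\,dx)$ of degree $n$ in $\psi$ has expectation zero. Take disjoint intervals $I_1,\dots,I_n\subset(0,\infty)$. Join the boundary of each rectangle $I_k\times[0,s_k]$ to the origin along the $x$-axis. With clockwise orientation, this loop has holonomy $1-s_k\int_{I_k}\psi+O(s_k^2)$. Concatenate these loops along each cycle of $\sigma$, and let $W$ be the product of the resulting adjoint traces. The coefficient of $s_1\cdots s_n$ shows that $\int_{I_1\times\dots\times I_n}\ip{F_n,\tau_\sigma}=0$. By continuity, $\ip{F_n,\tau_\sigma}\equiv0$ for all $\sigma$. Hence $\ip{F_n,\overline{F_n}}\equiv0$, and $F_n\equiv0$.

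\emph{Step 3: the value of $\kappa$.} Put $c=2\pi\kappa$ and $\hat r=\Omega+cr$. Consider the product of the adjoint Wilson loops around $[0,1]\times[-s,0]$ and $I\times[d,d+t]$. For $d>0$, the choices $I=[0,1]$ and $I=[1,2]$ are related by an area-preserving shear. Use the strands
\[
 y_1=-s\mathbf 1_{[0,1]},\qquad y_2=0,\qquad y_3=d,\qquad y_4=d+t\mathbf 1_I,
\]
and write $\omega(\cdot)=\ip{v',\cdot\,v}$. Letting $d\to0$ in Theorem \ref{thm:2}, we get
\begin{equation}\label{eq:slide}
 \omega\big(e^{-\lambda(sH_1+tH_2)/2}\big)=\omega\big(e^{-\lambda tH_2/2}e^{-\lambda sH_1/2}\big),
\end{equation}
where $H_1=\hat r_{12}+\hat r_{13}+\hat r_{14}$ and $H_2=\hat r_{14}+\hat r_{24}+\hat r_{34}$.

The tensors $\Omega\pm ir$ are the standard solutions of the classical Yang--Baxter equation \cite[Ch.~2--3]{CP}. So the expression
\[
 [\hat r_{12},\hat r_{13}]+[\hat r_{12},\hat r_{23}]+[\hat r_{13},\hat r_{23}],
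\]
which is quadratic in $c$, vanishes at $c=\pm i$. Evaluating at $c=0$ shows that it equals $(1+c^2)\,e_\mu\otimes e_\nu\otimes[e_\mu,e_\nu]$. Treating strands $2$ and $3$ as a single factor, we obtain
\[
 [H_1,H_2]=(1+c^2)\Phi,\qquad \Phi=T_1(e_\mu)\,T_4([e_\mu,e_\nu])\,Q(e_\nu).
\]
Here we have replaced $T_2+T_3$ by $Q$. This is allowed because the two added terms are $\pm\frac12T_1(\Gamma e_\mu)T_4(e_\mu)$, and they cancel. The operator $\Phi$ commutes with $G$ and kills invariant vectors, so it also kills invariant covectors.

By \eqref{eq:rho}, modulo invariant vectors and covectors,
\begin{align*}
 H_1v&\equiv-2c\,T_1(\varrho)v, & H_2v&\equiv2c\,T_4(\varrho)v,\\
 v'H_1&\equiv2c\,v'T_1(\varrho), & v'H_2&\equiv-2c\,v'T_4(\varrho).
\end{align*}
Also $Q(e_\nu)T_k(\varrho)v=T_k([e_\nu,\varrho])v$. On operators acting on strands $1$ and $4$, the functional $\omega$ is the product of the two traces. Hence
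\[
 \omega\big(T_4(\varrho)\Phi T_1(\varrho)\big)=-\omega\big(T_1(\varrho)\Phi T_4(\varrho)\big)=\ip{\Gamma^3\varrho,\varrho}>0 .
\]

Consider the six words containing each of $H_1,H_2$ twice. Since $\Phi v=0$ and $v'\Phi=0$, the functional $\omega$ takes a common value $m$ on the four words other than $H_1^2H_2^2$ and $H_2^2H_1^2$. On these two, commuting the middle letters gives the value $m+\Delta$, where
\[
 \Delta=-4c^2(1+c^2)\ip{\Gamma^3\varrho,\varrho}.
\]
The coefficients of $s^2t^2$ in \eqref{eq:slide} give $\frac1{24}(6m+2\Delta)=\frac14(m+\Delta)$. So $\Delta=0$, which means $\kappa\in\{0,\pm i/2\pi\}$.

\emph{Step 4: sufficiency.} The case $\kappa=0$ follows from Theorem \ref{thm:1}(i). Since $\Xi$ is even, Proposition \ref{prop:Z} shows that $\ip{W}_{P_\kappa}$ is even in $\kappa$. So it remains to treat $\kappa=-i/2\pi$, for which $g_\pm'=\mp\frac12Yg_\pm$.

Enclose the curves in a rectangle $[0,L]\times[-y_0,y_0]$ that also contains the strands. Let $W_\Lambda$ be the counterclockwise Wilson loop around it, in the representation of highest weight $\Lambda$. It adds strands $T_\pm$ at heights $\pm y_0$. On invariant vectors $Q=-T_+-T_-$, so the generator in \eqref{eq:local} for $WW_\Lambda$ is
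\[
 H-\tfrac12D_x(e_\mu)(T_--T_+)(e_\mu)+\tfrac{y_0}{2}(\Omega_{++}+\Omega_{--}).
\]
The last term is a scalar, which cancels in $\ip{WW_\Lambda}/\ip{W_\Lambda}$. This ratio is therefore given by \eqref{eq:dyson}, with $F_n$ replaced by the normalized ordered moments of $\frac12(T_--T_+)$. Their generating function is $\chi_\Lambda(g_+(L)^{-1}g_-(L))/\chi_\Lambda(1)$, where $\chi_\Lambda$ is the character.

Identify weights with elements of $\tf$ as we did for $\varrho$. Kirillov's character formula \cite[Ch.~5]{Kir} reads
\[
 \frac{\chi_\Lambda(e^X)}{\chi_\Lambda(1)}=\Xi(X)\int_Ge^{-i\ip{\Lambda+\varrho,\Ad_gX}}\,dg .
\]
Thus every Taylor coefficient of $\ip{WW_\Lambda}/\ip{W_\Lambda}$ is a polynomial in $\Lambda$. By Proposition \ref{prop:Z}, its value at $\Lambda=-\varrho$ is the corresponding coefficient of $\ip{W}_{P_\kappa}$.

Now take two systems of curves related as in the area law, and enclose both in the same rectangle. The resulting embedded graphs are isomorphic and have the same face areas. So the two polynomials agree at all dominant weights. They are therefore equal, and in particular they agree at $-\varrho$.
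\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}(ii)]
Let $b$ be real, and let $B_\eps$ be the even primitive of $b_\eps$ vanishing at $0$. Since $\tr\Gamma^2>0$, exactness together with \eqref{eq:rect} and \eqref{eq:square} gives
\[
 \int_0^{L/2}\!\!\int_0^{L/2}\big(B_\eps(u)-B_\eps(u')\big)^2du\,du'\longrightarrow0
\]
for every $L$. So $B_\eps$ minus its mean tends to zero in $L^2[-L/2,L/2]$. Differentiating in the sense of distributions gives $b=0$.

Let $b$ be tame. An exact propagator obeys the area law, so $b=\kappa\,\pv$ by Theorem \ref{thm:3}. Then $S_b=\kappa^2\zeta(2)$, and letting $\eps\to0$ in \eqref{eq:rect} shows that $\kappa=0$.
\end{proof}

\begin{Remark}
Translation invariance cannot be dropped from Theorem \ref{thm:1}(ii). Let $b(x,x')$ be smooth and vanish for $x'\le x$, and add $y\,b(x,x')+y'b(x',x)$ to $P_{0,0}$. Lemma \ref{lem:red} applies with the same proof. By \eqref{eq:psi}, the rightmost $\phi$ in $F_n$ has nothing to contract with. So $F_n=0$ for all $n\geq1$, and this Green's function is exact.
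\end{Remark}

\begin{Remark}
As in \cite{N1}, we have worked with admissible curves. The exact expectation is defined for all rectifiable loops, and it is continuous under approximation by inscribed polygons \cite{Levy}. For the propagators of Theorem \ref{thm:1}(i), the sums of the Feynman series of these polygons therefore converge to $\ip{W}$ for every rectifiable loop and every $\lambda>0$.
\end{Remark}

\begin{Remark}
Two cases are not settled here. Theorem \ref{thm:1}(ii) does not cover general complex distributions $b$ that are not tame. Theorem \ref{thm:3} does not determine which nonzero $a$ can be added to the WML propagator without destroying the area law.
\end{Remark}

\end{document}
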